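\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{microtype}
\usepackage{mathtools,amssymb,amsthm}
\usepackage[numbers,sort&compress]{natbib}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ii}{\mathrm i}
\newcommand{\dd}{\,\mathrm d}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}

\title{Near-Optimal Public Project Mechanisms without Randomisation:\\ Dithering the Decision}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the public project problem, a strategy-proof mechanism that may
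not run a deficit loses welfare by taking wrong decisions or by
collecting money that it cannot return. We ask how small the loss can
be, as a worst-case fraction of the first-best welfare, with $n$
agents and arbitrary real types. The best known deterministic
guarantee is $O(1/\log\log n)$, obtained by Guo with a VCG
redistribution mechanism. We determine the optimal loss up to
logarithmic factors. There is a deterministic, strategy-proof,
non-deficit mechanism with loss $O((\log n)^5/n)$, and every
strategy-proof non-deficit mechanism, even a randomised one, has loss
$\Omega(1/n)$. Our mechanism departs from the efficient decision only
when the total value is within $O((\log n)^2/n)$ of the cost, and it
does better than any VCG redistribution mechanism can. It adds a
small oscillating function of the reports to the total before
comparing it with the cost. The perturbation lets six agents return
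part of one Fourier component of the revenue, and different groups of
agents are tuned to different components. This mechanism is not
anonymous. We also give an anonymous deterministic mechanism,
computable in polynomial time, with polynomially small loss.
\end{abstract}

\section{Introduction}\label{sec:intro}

A community that wants to learn whether a public project is worth its
cost must use payments to make its members truthful. If there is no
outside subsidy and no outside party whose income counts, any surplus
of these payments is wasted. A line of work begun by Naroditskiy et
al.~\cite{naroditskiy2012} asks what fraction of the first-best
welfare the community can be sure to keep. Guo~\cite{guo2026} recently
proved that the fraction can tend to $1$, with a loss of order
$1/\log\log n$.

That literature fixes the efficient decision and optimises the
payments. Its objective, however, is the agents' total utility, which
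already charges a mechanism for every wrong decision. The underlying
question is therefore how much welfare strategy-proofness and
self-financing cost when the designer chooses the decision rule as
well as the payments. We show that the answer is $n^{-1+o(1)}$,
roughly one agent's share, and that no lottery is needed to achieve it.

\subsection{Problem description}\label{sec:model}

We use the valuations and the objective
of~\cite{naroditskiy2012,guo2026}.

\begin{definition}[Public project problem]
A non-excludable project costs $1$. Each of $n\geq3$ agents has a
private type $\theta_i\in[0,1]$. Her valuation is $\theta_i$ if the
project is built and $1/n$, her unspent share of the cost, if it is not.
\end{definition}

We write $s=\sum_i\theta_i$ and $s_{-i}=s-\theta_i$, and
$\theta_{-i}$ for the profile without agent $i$. The first-best
welfare is $S(\theta)=\max\{s,1\}$.

\begin{definition}[Mechanisms]
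A \emph{deterministic mechanism} consists of a decision rule
$f:[0,1]^n\to\{0,1\}$, where $1$ means build, and payments
$p_i:[0,1]^n\to\R$. Under truthful reporting agent $i$ has valuation
$v_i=f\theta_i+(1-f)/n$ and utility $v_i-p_i$. The mechanism is
\emph{strategy-proof} if truthful reporting is a dominant strategy,
and \emph{non-deficit} if $\sum_ip_i\geq0$ at every profile. The
decision at a profile is \emph{efficient} if $\sum_iv_i=S$. For a
\emph{randomised mechanism} the same definitions apply, with
$f\in[0,1]$ the probability of building and $p_i$ the expected payment.
\end{definition}

With $W=\sum_i(v_i-p_i)$, the \emph{worst-case efficiency ratio} of a
mechanism $M$ is
\[
 \alpha(M)=\inf_{\theta\in[0,1]^n}\frac{W(\theta)}{S(\theta)},
\]
and we call $1-\alpha(M)$ its \emph{loss}. As in the work cited,
individual rationality is not required. The strategy-proof non-deficit
mechanisms whose decision is always efficient are the VCG
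redistribution mechanisms~\cite{holmstrom1979,naroditskiy2012}.

By Myerson's characterisation~\cite{myerson1981}, a mechanism is
strategy-proof if and only if $f$ is \emph{monotone}, meaning
nondecreasing in each report, and each agent's truthful utility is
$\int_0^{\theta_i}f(t,\theta_{-i})\dd t$ plus a function of
$\theta_{-i}$. The part of the total utility that the decision rule
dictates is thus the \emph{rent}
\begin{equation}\label{eq:rent}
 U(\theta)=\sum_{i=1}^n\int_0^{\theta_i}f(t,\theta_{-i})\dd t .
\end{equation}
The part that the designer is free to choose is an \emph{admissible
sum}. By this we mean a function of several variables written as
$\sum_jh_j$, where the \emph{$j$th term} $h_j$ does not depend on the
$j$th variable. In intermediate steps the terms may be complex.

\subsection{Main result}\label{sec:result}

\begin{theorem}[Near-optimal deterministic mechanism]\label{thm:main}
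For all sufficiently large $n$ there is a deterministic,
strategy-proof, non-deficit mechanism $M_n$ on $[0,1]^n$ with
\[
 1-\alpha(M_n)=O\!\left(\frac{\log^5n}{n}\right).
\]
Its decision is efficient unless $|s-1|=O((\log^2n)/n)$.
\end{theorem}

The rate is optimal up to the logarithmic factor, and it cannot be
reached with efficient decisions.

\begin{theorem}[Lower bound]\label{thm:lower}
For $n\geq3$, every strategy-proof non-deficit mechanism,
deterministic or randomised, has loss greater than $1/(300n)$. If its
decision is always efficient, its loss is $\Omega(n^{-1/2})$.
\end{theorem}

The second assertion is in essence the bound of Naroditskiy et
al.~\cite{naroditskiy2012}. We state it for comparison, since it
follows from the same computation.

The mechanism $M_n$ gives different agents different roles. A
mechanism is \emph{anonymous} if permuting the reports leaves the
decision unchanged and permutes the payments. A polynomial rate is
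possible under this restriction too.

\begin{theorem}[Anonymous mechanism]\label{thm:anonymous}
For all sufficiently large $n$ there is a deterministic, anonymous,
strategy-proof, non-deficit mechanism on $[0,1]^n$ with loss
$O(n^{-1/30}\log^4n)$. On rational reports its decision and payments
can be computed exactly in polynomial time.
\end{theorem}

All implied constants are absolute, logarithms are natural, and $\ii$
is the imaginary unit.

\section{Related Research}\label{sec:related}

\paragraph{VCG redistribution for the public project problem.}
Worst-case redistribution was first solved for identical private
goods~\cite{guoconitzer2009,moulin2009}. For the public project,
Naroditskiy et al.~\cite{naroditskiy2012} bounded the ratio from above
and solved the case $n=3$, and Guo~\cite{guo2023} matched their bound
numerically for $n=4,5$. Guo~\cite{guo2019} obtained the ratio
$(n+1)/(2n)$ for arbitrary types, and a ratio tending to $1$ for
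rational types with bounded denominators. Our starting point
is~\cite{guo2026}, which achieves loss $O(1/\log\log n)$ for arbitrary
types, with payments that take $n^{O(\log n)}$ operations to evaluate
directly. We borrow three ideas from that paper. One is to expand the
quantity to be estimated into trigonometric functions. Another is to
estimate it by resampling the reports, which goes back
to~\cite{naroditskiy2012}. The third is to cover the final error with
a surcharge, which goes back to~\cite{naroditskiy2012,guo2023}.

\paragraph{Inefficient decisions.}
For private goods, Guo and Conitzer~\cite{guoconitzer2008} and de
Clippel et al.~\cite{declippel2014} showed that misallocating or
destroying units can raise the worst-case welfare, because less money
is burnt. For public decisions the classical device is a \emph{sink},
an agent whose report is ignored and who receives the VCG payments of
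the others~\cite{greenlaffont1979}. A sink drawn uniformly at random,
as proposed by Faltings~\cite{faltings2004} and analysed by Guo et
al.~\cite{guo2011}, has loss at most $1/n$ in expectation. Together
with Theorem~\ref{thm:lower}, this makes the optimal randomised loss
$\Theta(1/n)$. A fixed sink can lose about half of the welfare: take
her type to be $1$ and the others' total just below their share of the
cost. Nath and Sandholm~\cite{nath2016} study sinks on general
domains. They divide the loss by $n$ times the range of valuations, so
their rate $1/n$ corresponds to a constant in our normalisation.

\paragraph{Derandomisation.}
Aggarwal et al.~\cite{aggarwal2011} showed that asymmetric
deterministic auctions can nearly match the revenue of randomised
ones. We share their principle of giving agents different roles and
letting the reports stand in for coin flips. Their technique sets a
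separate price for each bidder. Here a single decision must be
monotone in all reports at once, and we use a different construction.

\paragraph{Contribution.}
To our knowledge Theorem~\ref{thm:main} is the first polynomial bound
on the loss of a deterministic mechanism for this problem with
arbitrary real types. With Theorem~\ref{thm:lower} it identifies the
optimal exponent. It also shows that for large $n$ VCG redistribution
is not optimal among deterministic mechanisms, and that randomisation
is worth at most a polylogarithmic factor.

\section{The Idea}\label{sec:idea}

It suffices to find a monotone, nearly efficient decision rule whose
rent is uniformly close to an admissible sum
(Lemma~\ref{lem:repair}). Suppose that we build when a \emph{score}
$\sigma(\theta)$ reaches $1$. A Fourier expansion of the step function
reduces the task to estimating the waves $e^{\ii k\sigma}$ by
admissible sums.

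\paragraph{The obstacle.}
For the efficient score $\sigma=s$ and $k\geq4$, no admissible sum
estimates the wave with a smaller worst-case error than zero does. On
the cube $\{0,\pi/k\}^n$ the wave is the parity function, and parity
is orthogonal to every admissible sum. When $k$ is near $\pi n/2$, the
centre of this cube has total near $1$, so these profiles cannot be
disregarded.

\paragraph{Dithering.}
We perturb the total by a small oscillating function of the reports,
called a \emph{dither} after the analogous device in signal
processing. Its slopes are small, so the score is still increasing.
There is a dither on six reports for which the perturbed wave can be
estimated with error at most a constant smaller than $1$, whatever the
six reports are (Lemma~\ref{lem:cell}). We call such a group of six a
\emph{cell}.

\paragraph{Rows and columns.}
We arrange the cells in a table. Each row has its own score, and
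$\sigma$ is the sum of the row scores. The wave then factors over the
rows and the errors multiply, so $O(\log n)$ rows bring the error down
to $1/n$. A cell works only near the frequency to which it is tuned,
so each column is tuned to its own narrow band of frequencies. Adding
up the dithers of a whole row would distort the decision too much. We
therefore fold their sum through a triangular wave, which makes it
small without flattening its slopes.

\paragraph{Heavy columns.}
A column can fail on its band if its agents report large values. But
only profiles with bounded total matter, so few columns can fail. We
choose the bands so that the error caused by a failure is at most
$O((\log^5n)/n)$ times the reported value needed to cause it.

\section{Constructing the Rent Estimate}\label{sec:construction}

\subsection{Six agents, one frequency}\label{sec:cell}

Put $\mu=1/100$ and $\eta=10^{-14}$. For $x,y\in\R^3$ define
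\begin{gather*}
 E(x)=e^{\ii(x_1+x_2+x_3)},\qquad
 \xi(x)=\cos(x_1-x_2)+\cos(x_2-x_3)+\cos(x_3-x_1),\\
 X(x,y)=\mu^2\xi(x)+\mu\,\xi(y).
\end{gather*}
Then $|X|<1/4$, and each partial derivative of $X$ is at most $2\mu$
in absolute value. The absolute value in the next lemma will account
for the corners of the triangular wave.

\begin{lemma}[One cell]\label{lem:cell}
Let $q\in\R$ and $\varsigma\in\{-1,1\}$, and put
$F(x,y)=E(x)E(y)\,e^{\ii\varsigma|X(x,y)-q|}$. There is an admissible
sum $H=\sum_{j=1}^6H_j$ on $\R^6$ such that, everywhere,
\[
 \sum_j|H_j|\leq1\qquad\text{and}\qquad|F-H|\leq1-2\eta .
\]
\end{lemma}

\begin{proof}
\emph{Step 1: two admissible sums.}
Let $(j,k,l)$ range over the six orderings of $(1,2,3)$, and put
$\zeta(x)=\sum e^{\ii(x_k-x_j)}\cos(x_k-x_l)$. Then
\[
 E\xi=\frac12\sum e^{\ii(2x_k+x_l)},\qquad
 E\zeta=\sum e^{\ii(2x_k+x_l)}\cos(x_k-x_l).
\]
The summand $(j,k,l)$ does not involve $x_j$. So $E\xi$ and $E\zeta$
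are admissible sums, and the absolute values of their terms add up to
at most $3$ and $6$ respectively. The real part of $\zeta$ consists of
the cross terms in the square of $\xi$, so
\begin{equation}\label{eq:positive}
 \xi^2-\re\zeta=\sum_{j<k}\cos^2(x_j-x_k)
 =\frac34+\frac14\Bigl|\sum_je^{2\ii x_j}\Bigr|^2\geq\frac34 .
\end{equation}
Write $t=\xi(y)-q/\mu$, a function of $y$ alone, and
$\chi=\varsigma|X-q|=\varsigma\mu\,|t+\mu\xi(x)|$.

\smallskip\noindent\emph{Step 2: away from the corner.}
If $|t|>3\mu$, then $\chi=\varsigma\mu|t|+\nu\xi(x)$ with
$\nu=\varsigma\mu^2\sgn t$. In this case put
\[
 A=e^{\ii\varsigma\mu|t|}\Bigl(\frac{\ii\,\xi(x)}{\nu}-\zeta(x)\Bigr),
\]
and put $A=0$ if $|t|\leq3\mu$. For $|t|>3\mu$, with $\xi$ and $\zeta$
evaluated at $x$, inequality~\eqref{eq:positive} gives
\[
 \re(Ae^{-\ii\chi})
 =\frac{\xi\sin(\nu\xi)}{\nu}-\re(\zeta e^{-\ii\nu\xi})
 \geq\xi^2-14\mu^4-\re\zeta-18\mu^2\geq\frac12 .
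\]

\smallskip\noindent\emph{Step 3: near the corner.}
Put $B=(q/\mu)\xi(y)-\zeta(y)$ if $|q/\mu|\leq4$, and $B=0$ otherwise.
Always $|B|\leq18$. If $|t|\leq3\mu$, then $|q/\mu|\leq4$ and
$|\chi|\leq6\mu^2$. With $\xi$ and $\zeta$ now evaluated at $y$,
\[
 \re(Be^{-\ii\chi})\geq\xi^2-t\xi-\re\zeta-18|\chi|
 \geq\frac34-9\mu-108\mu^2\geq\frac12 .
\]

\smallskip\noindent\emph{Step 4: combine.}
Let $G=E(x)E(y)(37A+B)$. The coefficients of $\xi(x)$ and $\zeta(x)$
in $A$ depend only on $y$. By Step~1, $G$ is therefore an admissible
sum, and the absolute values of its terms add up to at most
$37(3\mu^{-2}+6)+18\leq C$, where $C=2\cdot10^6$. Moreover
$\re(\overline FG)\geq\frac12$ everywhere: it is at least
$\frac{37}2-18$ when $|t|>3\mu$, and Step~3 applies otherwise. Take
$H=G/(2C^2)$. Then
\[
 |F-H|^2\leq1-\frac1{2C^2}+\frac1{4C^2},
\]
so $|F-H|\leq1-1/(8C^2)\leq1-2\eta$.
\end{proof}

\subsection{The decision rule}\label{sec:rule}

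Set
\[
 d=1+\Bigl\lceil\frac{\log n}{\eta}\Bigr\rceil,\quad
 m=\Bigl\lfloor\frac n{6d}\Bigr\rfloor,\quad
 N=n^4,\quad
 \omega_0=\frac m2,\quad
 \gamma=\frac{\log(N/\omega_0)}m,\quad
 \omega_b=\omega_0e^{\gamma b}.
\]
Thus $\omega_m=N$, $\omega_0=\Theta(n/\log n)$ and
$\gamma=\Theta((\log^2n)/n)$. We take $n$ large enough that
$\omega_0\geq10d$ and $1/\omega_0\leq\gamma\leq1$. For $0\leq b<m$,
the \emph{band} $I_b$ is the set of integers in
$[\omega_b,\omega_{b+1})$. It satisfies
\begin{equation}\label{eq:band}
 \omega_{b+1}-\omega_b\leq2\gamma\omega_b,\qquad|I_b|\leq3\gamma\omega_b .
\end{equation}

Before the reports arrive, place $6dm$ of the agents in a table with
rows $l=1,\ldots,d$ and columns $b=0,\ldots,m-1$, six to a cell. The
remaining agents are \emph{spare}. They belong to row $1$ and to no
column. Let $\theta^{l,b}\in[0,1]^6$ list the reports in cell $(l,b)$,
let $s^{(l)}$ be the total of row $l$, and let $l(i)$ be the row of
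agent $i$.

\begin{definition}[Dithered decision]\label{def:rule}
Put
\[
 Q_l=\sum_{b=0}^{m-1}\frac{X(\omega_b\theta^{l,b})}{\omega_b},\qquad
 \sigma_l=s^{(l)}+\dist\bigl(Q_l,\ \omega_0^{-1}\Z\bigr),\qquad
 \sigma=\sum_{l=1}^d\sigma_l .
\]
The rule $f$ builds the project if and only if $\sigma\geq1$.
\end{definition}

The distance function is $1$-Lipschitz. Hence, as a function of any
one report in row $l$, the score $\sigma_l$ has all its difference
quotients in $[\frac12,\frac32]$. In particular $f$ is monotone. Also
\begin{equation}\label{eq:delta}
 s\leq\sigma\leq s+\delta,\qquad\text{where}\quad
 \delta=\frac d{2\omega_0}=O\!\left(\frac{\log^2n}n\right)
 \quad\text{and}\quad\delta\leq\frac1{20},
\end{equation}
so the decision is efficient whenever $|s-1|>\delta$.

We record how $\sigma_l$ depends on one cell. Write
$Q_l=Q'+X(\omega_b\theta^{l,b})/\omega_b$, and let $z$ be the point of
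$(2\omega_0)^{-1}\Z$ nearest to $Q'$, the lower one in case of a tie.
Since $|X|<1/4$, we have $|Q_l-z|<1/(2\omega_0)$. In that range the
distance to $\omega_0^{-1}\Z$ is a constant plus or minus $|Q_l-z|$.
If $a$ denotes the total of the cell, then
\begin{equation}\label{eq:local}
 \sigma_l=c+a+\frac{\varsigma}{\omega_b}
 \bigl|X(\omega_b\theta^{l,b})-q\bigr|,
\end{equation}
where $c,q\in\R$ and $\varsigma\in\{-1,1\}$ depend only on the reports
of row $l$ outside the cell.

\subsection{One row, then all the other rows}\label{sec:rows}

Call column $b$ \emph{heavy} at a profile if its reports add up to
more than $\eta/(3\gamma\omega_b)$. Call an integer frequency
$1\leq k<N$ \emph{bad} if it lies in the band of a heavy column, and
\emph{good} otherwise. Frequencies below $\omega_0$ are always good.
Agent $j$'s \emph{load} at frequency $k$ is
\[
 \ell_{j,k}=
 \begin{cases}
 1/(6m)&\text{if }k<\omega_0,\\
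 1&\text{if $k$ lies in the band of $j$'s column},\\
 0&\text{otherwise}.
 \end{cases}
\]
Write $F_{l,k}=e^{\ii k\sigma_l}$.

\begin{lemma}[One row]\label{lem:row}
For each row $l$ and each $1\leq k<N$ there is an admissible sum
$H_{l,k}$ in the reports of row $l$, with $|H_{l,k}|\leq1$, whose
$j$th term is at most $\ell_{j,k}$ in absolute value. If $s\leq4$ and
$k$ is good, then $|F_{l,k}-H_{l,k}|\leq1-\eta$.
\end{lemma}

\begin{proof}
For $k<\omega_0$, let $H_{l,k}$ be the average, over the agents $j$ of
the row, of the value of $F_{l,k}$ with $\theta_j$ replaced by $0$.
The replacement changes $F_{l,k}$ by at most $\frac32k\theta_j$, and
the row has at least $6m$ agents. For $s\leq4$ the error is therefore
at most $k/m<\frac12$.

Now let $k\in I_b$. Take $F$ and $H$ from Lemma~\ref{lem:cell} with
the $q$ and $\varsigma$ of~\eqref{eq:local}, so that
$e^{\ii\omega_b\sigma_l}=e^{\ii\omega_bc}F(\omega_b\theta^{l,b})$. Let
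$\sigma_l^0$ be the row score with the six reports of cell $(l,b)$
replaced by $0$, and define
\[
 H_{l,k}=e^{\ii(k-\omega_b)\sigma_l^0}\,e^{\ii\omega_bc}\,
 H(\omega_b\theta^{l,b}).
\]
None of $\sigma_l^0,c,q,\varsigma$ depends on the reports in the cell.
So this is an admissible sum whose only nonzero terms belong to the
six agents of the cell, and it obeys the stated bounds. Since
$|\sigma_l-\sigma_l^0|\leq\frac32a$, we get from~\eqref{eq:band} that
\[
 |F_{l,k}-H_{l,k}|\leq1-2\eta+(k-\omega_b)\tfrac32a
 \leq1-2\eta+3\gamma\omega_ba .
\]
This is at most $1-\eta$ if column $b$ is not heavy.
\end{proof}

An agent's rent will be estimated by the rows other than her own. We
multiply their errors, and stop as soon as one row makes the product
larger.

\begin{lemma}[All the other rows]\label{lem:product}
Let $P_{l,k}=\prod_{r\ne l}F_{r,k}$. There is an admissible sum
$\widehat P_{l,k}$ in the reports outside row $l$ whose $j$th term is
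at most $\ell_{j,k}$ in absolute value, and such that
$|P_{l,k}-\widehat P_{l,k}|\leq2$ at every profile. If $s\leq4$ and
$k$ is good, then $|P_{l,k}-\widehat P_{l,k}|\leq1/n$.
\end{lemma}

\begin{proof}
Renumber the other rows $1,\ldots,d-1$ and drop the index $k$. Let
$w_r=1$ if $|F_u-H_u|\leq1$ for all $u<r$, and $w_r=0$ otherwise. Put
$R=\prod_r(F_r-w_rH_r)$ and $\widehat P=P-R$. By telescoping,
\[
 \widehat P=\sum_{r=1}^{d-1}
 \Bigl[w_r\prod_{u<r}(F_u-w_uH_u)\prod_{u>r}F_u\Bigr]H_r .
\]
The bracket does not involve row $r$ and has modulus at most $1$. So
$\widehat P$ is an admissible sum, and its terms inherit the bounds of
Lemma~\ref{lem:row}. At most one factor of $R$ has modulus greater
than $1$, and that modulus is at most $2$. If $s\leq4$ and $k$ is
good, then every $w_r$ is $1$ and $|R|\leq(1-\eta)^{d-1}\leq1/n$.
\end{proof}

\subsection{The weight of a band}\label{sec:weight}

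The coefficient with which frequency $k$ enters the rent is controlled
by
\[
 J_{i,k}=\int_0^{\theta_i}e^{\ii k\sigma_{l(i)}(t,\theta_{-i})}\dd t,
 \qquad
 \lambda_k=\frac1k\sum_{i=1}^n|J_{i,k}| .
\]
Note that $J_{i,k}$ depends only on the reports in row $l(i)$, and
that $\lambda_k\leq s/k$. For a better bound we use the following
classical fact.

\begin{quote}
\emph{First derivative test} \cite[Chapter~VIII, \S1.2]{stein1993}.
If $\phi$ is real and smooth on an interval $I$, and $\phi'$ is
monotone with $|\phi'|\geq L>0$ on $I$, then
$\bigl|\int_Ie^{\ii\phi(t)}\dd t\bigr|\leq4/L$.
\end{quote}

\begin{lemma}[Band weight]\label{lem:weight}
At every profile and for every $b$,
$\ \sum_{k\in I_b}\lambda_k=O\bigl((\log^3n)/\omega_b\bigr)$.
\end{lemma}

\begin{proof}
\emph{Step 1: one agent.}
For a spare agent the row score is $t$ plus a constant, so
$|J_{i,k}|\leq2/k$. Now let $i$ lie in column $b'$, put
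$\omega=\omega_{b'}$, and let $r\geq0$ be an integer nearest to
$k/\omega$. We claim that
\begin{equation}\label{eq:J}
 |J_{i,k}|=O\!\left(\frac1{(1+r)(1+|k-r\omega|)}\right).
\end{equation}
By~\eqref{eq:local}, the row score as a function of her report has the
form
\[
 \phi(t)=t+c_0+\frac\varsigma\omega\,\bigl|c_1\cos(\omega t-c_2)-c_3\bigr|,
 \qquad|c_1|\leq2\mu .
\]
An interval of length at most $2\pi/\omega$ splits into $O(1)$ pieces
on each of which $\phi$ is smooth and $\phi'$ is monotone and at least
$\frac12$. The integral of $e^{\ii k\phi}$ over such an interval is
$O(1/k)$ by the test, and trivially $O(1/\omega)$. Hence it is
$O(1/(k+\omega))$, which is $O(1/((1+r)\omega))$.

The interval $[0,\theta_i]$ consists of at most $\omega$ full periods
and one remainder. Since $\phi(t+2\pi/\omega)=\phi(t)+2\pi/\omega$,
the integrals over the full periods form a geometric progression with
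ratio $e^{2\pi\ii k/\omega}$. A sum of at most $\omega$ consecutive
powers of this ratio has modulus at most
\[
 \min\Bigl\{\omega,\ \frac1{|\sin(\pi k/\omega)|}\Bigr\}
 \leq\frac{2\omega}{1+|k-r\omega|}.
\]
The last expression is at least $1$, so it also accounts for the
remainder. This proves~\eqref{eq:J}.

\smallskip\noindent\emph{Step 2: sum over agents and frequencies.}
It suffices to show that $\sum_{k\in I_b}\sum_i|J_{i,k}|=O(\log^3n)$.
Terms with a spare agent or with $r=0$ are $O(1/k)$ each.
By~\eqref{eq:band} they contribute $O(n\gamma)=O(\log^2n)$.

Fix $1\leq r\leq N$, and consider the pairs $(b',k)$ with $k\in I_b$
that have this value of $r$. They satisfy
$r\omega_{b'}\geq\frac23k\geq\frac23\omega_b$ and
$|k-r\omega_{b'}|\leq k\leq N$. The numbers $r\omega_{b'}$ that occur
belong to a geometric progression of ratio $e^\gamma$, so they are at
least $\frac23\gamma\omega_b$ apart. If $k-r\omega_{b'}$ lies in a
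given half-open unit interval, then $r\omega_{b'}$ is confined to an
interval of length $3\gamma\omega_b$, and $b'$ determines $k$. So each
unit interval contains $k-r\omega_{b'}$ for only $O(1)$ pairs, and
\[
 \sum_{(b',k)}\frac1{1+|k-r\omega_{b'}|}=O(\log N).
\]
Each column has $6d$ agents. Summing~\eqref{eq:J} over $r$ gives
$O(d\log^2N)=O(\log^3n)$.
\end{proof}

\subsection{The estimate}\label{sec:estimate}

\begin{lemma}[Rent estimate]\label{lem:estimate}
For the rule of Definition~\ref{def:rule} there are real functions
$h_j(\theta_{-j})$ such that, uniformly on $[0,1]^n$,
\[
 \Bigl|U(\theta)-\sum_jh_j(\theta_{-j})\Bigr|
 =O\!\left(\frac{\log^5n}n\right).
\]
\end{lemma}

\begin{proof}
In Steps 1--3 the bounds are for profiles with $s\leq4$. The functions
constructed are defined at all profiles.

\smallskip\noindent\emph{Step 1: expand the decision.}
On $(-\pi,\pi)$, the indicator of $y\geq0$ has the Fourier partial sum
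\[
 \frac12+\frac2\pi\sum_{k<N,\ k\text{ odd}}\frac{\sin ky}{k}.
\]
By Parseval's identity its error is $O(N^{-1/2})=O(n^{-2})$ in $L^2$,
and hence in $L^1$. For $0\leq t\leq\theta_i$, the value
$y=\sigma(t,\theta_{-i})-1$ lies in $[-1,3+\delta]\subset(-\pi,\pi)$
by~\eqref{eq:delta}, and it increases in $t$ at rate at least
$\frac12$. Substituting the partial sum for $f$ in~\eqref{eq:rent}
therefore changes each of the $n$ integrals by $O(n^{-2})$. Thus
\begin{equation}\label{eq:expansion}
 U-s=-\frac s2+\frac2\pi\im\sum_{k<N,\ k\text{ odd}}\frac{e^{-\ii k}}k
 \sum_{i=1}^nJ_{i,k}\,P_{l(i),k}+O(1/n).
\end{equation}

\smallskip\noindent\emph{Step 2: make it admissible.}
In the main term of~\eqref{eq:expansion}, replace each $P_{l(i),k}$ by
$\widehat P_{l(i),k}$ and write $s=\sum_js_{-j}/(n-1)$. The factor
$J_{i,k}$ involves only row $l(i)$, while each term of
$\widehat P_{l(i),k}$ omits an agent outside that row. So the result
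is a real admissible sum $\sum_jg_j(\theta_{-j})$. By
Lemmas~\ref{lem:product} and~\ref{lem:weight} and the bound
$\lambda_k\leq4/k$,
\begin{equation}\label{eq:terms}
 |g_j|\leq\frac2{n-1}+\sum_{k<N}\ell_{j,k}\lambda_k
 =O\!\left(\frac{\log n}m+\frac{\log^3n}{\omega_0}\right)
 =O\!\left(\frac{\log^4n}n\right).
\end{equation}

\smallskip\noindent\emph{Step 3: the error.}
By the same lemmas, the replacement changes the main term by at most
\[
 \frac1n\sum_{k\text{ good}}\lambda_k+2\sum_{k\text{ bad}}\lambda_k
 =O\!\left(\frac{\log n}n\right)
 +O(\log^3n)\sum_{b\text{ heavy}}\frac1{\omega_b}.
\]
The columns are disjoint, and a heavy column $b$ has total greater
than $\eta/(3\gamma\omega_b)$. Therefore
$\sum_{b\text{ heavy}}1/\omega_b\leq12\gamma/\eta=O((\log^2n)/n)$, and
\begin{equation}\label{eq:smalltotal}
 \Bigl|U-s-\sum_jg_j\Bigr|=O\!\left(\frac{\log^5n}n\right).
\end{equation}

\smallskip\noindent\emph{Step 4: large totals.}
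Let $\kappa(t)=\min\{1,\max\{0,3-t\}\}$, and define
\[
 h_j(\theta_{-j})=\frac{s_{-j}}{n-1}+\kappa(s_{-j})\,g_j(\theta_{-j}).
\]
If $s\geq2$, then every $s_{-i}\geq1$, so $f(t,\theta_{-i})=1$ for all
$t$ and $U=s$. Hence $U-s=\kappa(s)(U-s)$ at every profile. If $s>4$,
then every $\kappa(s_{-j})$ vanishes and $\sum_jh_j=s=U$. If $s\leq4$,
then because $\kappa$ is $1$-Lipschitz,
\[
 \Bigl|U-\sum_jh_j\Bigr|
 \leq\kappa(s)\Bigl|U-s-\sum_jg_j\Bigr|+\sum_j\theta_j|g_j| ,
\]
and \eqref{eq:terms} and~\eqref{eq:smalltotal} finish the proof.
\end{proof}

\section{The Mechanism and Its Guarantee}\label{sec:mechanism}

Each agent receives her rent, gives up her term of the estimate, and
receives a share of the first-best welfare computed without her
report. The share is reduced just enough to exclude a deficit.

\begin{lemma}[Budget repair]\label{lem:repair}
Let $f$ be a monotone decision rule that is efficient whenever
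$|s-1|>\delta$. Suppose that $|U-\sum_jh_j(\theta_{-j})|\leq\rho S$ at
every profile, where $\rho+\delta\leq1$. Then $f$ with the payments
\begin{equation}\label{eq:payments}
 p_i=v_i-\int_0^{\theta_i}f(t,\theta_{-i})\dd t+h_i(\theta_{-i})
 -\frac{1-\rho-\delta}{n}\max\{s_{-i},1\}
\end{equation}
is strategy-proof and non-deficit, and has loss at most
$2\rho+\delta+1/n$.
\end{lemma}

\begin{proof}
The truthful utility $v_i-p_i$ has the form required in
Section~\ref{sec:model}, so the mechanism is strategy-proof. The
average $\overline S=\frac1n\sum_i\max\{s_{-i},1\}$ lies between
$(1-1/n)S$ and $S$, and
$W=U-\sum_ih_i+(1-\rho-\delta)\overline S$. Hence
\[
 (1-2\rho-\delta-1/n)\,S\leq W\leq(1-\delta)S\leq S-\delta .
\]
The first inequality bounds the loss. A wrong decision costs
$|s-1|\leq\delta$, so $\sum_iv_i\geq S-\delta\geq W$. This says that
$\sum_ip_i\geq0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
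Let $M_n$ use the rule of Definition~\ref{def:rule} and the
payments~\eqref{eq:payments}, with $\delta$ from~\eqref{eq:delta} and
the $h_j$ of Lemma~\ref{lem:estimate}. Since $S\geq1$, that lemma
allows $\rho=O((\log^5n)/n)$. For large $n$ we have $\rho+\delta\leq1$,
and Lemma~\ref{lem:repair} applies.
\end{proof}

\subsection{No mechanism does much better}\label{sec:lower}

We use the two-valued profiles of Naroditskiy et
al.~\cite{naroditskiy2012} and the alternating sum over a cube, as in
Walker~\cite{walker1980}. Monotonicity lets the argument tolerate
inefficient and randomised decisions.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $\epsilon$ be the loss, which we may assume finite. Put
$k=\lfloor n/2\rfloor$ and $a=1/k$. For a function $F$ of the profile,
let
\[
 \Lambda F=2^{-n}\sum_{A\subseteq\{1,\ldots,n\}}(-1)^{|A|}F(a\mathbf 1_A).
\]
The functional $\Lambda$ vanishes on admissible sums, so
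$\Lambda W=\Lambda U$. On these profiles
$0\leq S-W\leq\epsilon S\leq\epsilon na$. Hence
\begin{equation}\label{eq:dual}
 |\Lambda U-\Lambda S|\leq\epsilon na .
\end{equation}

\smallskip\noindent\emph{Step 1: evaluate both sums.}
For $0\leq j\leq n-1$, let $g_j\in[0,1]$ be the average of
$f(t,\theta_{-i})$ when $i$ is a uniformly random agent, $t$ is
uniform on $[0,a]$, a uniformly random set of $j$ other agents report
$a$, and the rest report $0$. Since $f$ is monotone, $g_j$ is
nondecreasing in $j$. By~\eqref{eq:rent} and Pascal's rule,
\[
 \Lambda U=-\frac{na}{2^n}\sum_{j=0}^{n-1}(-1)^j\binom{n-1}jg_j
 =\frac{na}{2^n}\sum_{j=0}^{n-2}(-1)^j\binom{n-2}j(g_{j+1}-g_j).
\]
The largest binomial coefficient in the last sum is at $j=k-1$. Put
$\beta=2^{-n}\binom{n-2}{k-1}$, so that $\beta>1/(4n)$ and
$\beta=\Theta(n^{-1/2})$. The sequence $\max\{ja,1\}$ has a single
nonzero second difference, equal to $a$ and centred at $j=k$. Two
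applications of Pascal's rule therefore give $|\Lambda S|=a\beta$.

\smallskip\noindent\emph{Step 2: a sharp decision is expensive.}
Suppose that $g_k-g_{k-1}\geq\frac34$. The other increments are
nonnegative and add up to at most $\frac14$, so
$|\Lambda U|\geq na\beta/2$. By~\eqref{eq:dual},
\begin{equation}\label{eq:sharp}
 \epsilon\geq\beta\Bigl(\frac12-\frac1n\Bigr)\geq\frac\beta6 .
\end{equation}
An efficient rule has $g_{k-1}=0$ and $g_k=1$, which proves the second
assertion.

\smallskip\noindent\emph{Step 3: a small loss forces a sharp decision.}
Suppose that $\epsilon\leq1/(300n)$, so that $\epsilon/a\leq1/600$.
Non-deficit gives $(1-\epsilon)S\leq W\leq fs+1-f$. Thus
$f\cdot(1-s)\leq\epsilon$ for $s<1$, and $(1-f)(s-1)\leq2\epsilon$ for
$1<s\leq2$. In each of the averages $g_{k-1}$ and $g_k$ we have
$|s-1|\geq a/10$ with probability $9/10$. Consequently
\[
 g_{k-1}\leq\frac1{10}+\frac{10\epsilon}a,\qquad
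 1-g_k\leq\frac1{10}+\frac{20\epsilon}a ,
\]
and $g_k-g_{k-1}\geq\frac34$. Then~\eqref{eq:sharp} gives
$\epsilon>1/(24n)$, a contradiction.
\end{proof}

\section{An Anonymous Mechanism}\label{sec:anonymous}

An anonymous mechanism cannot assign agents to cells. Instead we round
the reports to a few levels, and also round the number of reports at
or above each level. The notation of this section is independent of
Section~\ref{sec:construction}, and $n$ is large throughout.

\subsection{The decision rule}

Let $\varepsilon=n^{-1/30}$. The \emph{grid} consists of $0$ and the
integers $\lceil(1+\varepsilon)^j\rceil$, $j\geq0$. For $x\geq0$ let
$[x]$ be the largest grid point not exceeding $x$, so that
$\lfloor x\rfloor/(1+\varepsilon)\leq[x]\leq x$. Put $[x]=0$ for
$x<0$. Let $0=y_0<y_1<\cdots<y_K$ be the grid points up to $n^2$; then
$K=O(\varepsilon^{-1}\log n)$. Let $n_l$ be the number of agents with
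$n^2\theta_i\geq y_l$, and define
\[
 \tau(\theta)=\sum_{l=1}^K(y_l-y_{l-1})\,
 \bigl[\min\{n_l,(1-\varepsilon)n\}\bigr].
\]
The rule $f$ builds if and only if $\tau\geq n^2$. It is monotone and
symmetric, and $\tau$ is an integer between $0$ and $n^3$. Since
$\sum_l(y_l-y_{l-1})n_l=\sum_i[n^2\theta_i]$,
\[
 \frac{1-\varepsilon-1/n}{(1+\varepsilon)^2}\,(n^2s-n)\leq\tau\leq n^2s .
\]
So the decision is efficient whenever $|s-1|>4\varepsilon$.

\subsection{Resampling with signed weights}

Put $m=n-1$ and $w=1/\lceil\sqrt n\rceil$, and consider the Blaschke
factor
\[
 \beta(z)=\frac{z-w}{1-wz}=\sum_{a\geq0}\beta_az^a,\qquad
 \beta_0=-w,\quad\beta_a=(1-w^2)w^{a-1}\ \ (a\geq1).
\]
It has modulus $1$ on the unit circle, and $\beta_1^{-m}\leq e$. For a
list $x$ of $m$ reports and nonnegative integers $a_1,\ldots,a_m$ with
sum $m$, let $x^a$ be the list containing $a_j$ copies of $x_j$. For a
symmetric function $F$ of $m$ reports define
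\begin{equation}\label{eq:resample}
 (\mathsf RF)(x)=\beta_1^{-m}\sum_{a_1+\cdots+a_m=m}
 \beta_{a_1}\cdots\beta_{a_m}\,F(x^a).
\end{equation}
The term $a=(1,\ldots,1)$ contributes $F(x)$. Every other term has
some $a_j=0$, and then it does not depend on $x_j$. Splitting each
such term equally among the indices with $a_j=0$ writes
$F-\mathsf RF$ as an admissible sum, in a way that treats all indices
alike.

\begin{lemma}[Resampling error]\label{lem:resample}
Let $t\in[0,1]$, $u\in\R$ and $F(x)=e^{\ii u\tau(t,x)}$. Then
$|(\mathsf RF)(x)|=O(n^{-1/30}\log^3n)$, uniformly in $t$, $u$ and $x$.
\end{lemma}

\begin{proof}
\emph{Step 1: a product of contractions.}
Let $c_l$ be the number of $j$ with $n^2x_j<y_l$, and let $e_l$ be the
indicator of $n^2t\geq y_l$. Then $F(x)=\prod_{l=1}^K\Phi_l(c_l)$,
where for $r\in\Z$
\[
 \Phi_l(r)=\exp\Bigl(\ii u(y_l-y_{l-1})
 \bigl[\min\{m-r+e_l,(1-\varepsilon)n\}\bigr]\Bigr).
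\]
Put $c_{K+1}=m$, and let $\Phi_{K+1}$ be the indicator of $\{m\}$.
Call $r$ a \emph{jump} of $\Phi_l$ if $\Phi_l(r)\ne\Phi_l(r-1)$. Each
$\Phi_l$ has at most $K$ jumps. All of them satisfy
$r\geq\varepsilon n$, because the counts are capped at
$(1-\varepsilon)n$.

On $L^2$ of the unit circle, with normalised measure, let $\Phi_l$ act
by $z^r\mapsto\Phi_l(r)z^r$ and let $\beta$ act by multiplication. All
these operators are contractions, and so is
\[
 \mathsf T=\Phi_{K+1}\,\beta^{c_{K+1}-c_K}\cdots
 \Phi_2\,\beta^{c_2-c_1}\,\Phi_1\,\beta^{c_1}.
\]
Expand $\mathsf T1$, assigning one factor $\beta$ to each report in
increasing order. When $\Phi_l$ acts, the exponent of $z$ is the total
number of copies taken of the $c_l$ reports below level $l$. Therefore
$\mathsf T1=\beta_1^m(\mathsf RF)(x)\,z^m$, and
$|(\mathsf RF)(x)|\leq e\,\|\mathsf T1\|$.

\smallskip\noindent\emph{Step 2: remove a small part of the circle.}
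Write $\beta(e^{\ii\vartheta})=e^{\ii\phi(\vartheta)}$ for
$\vartheta\in[-\pi,\pi]$. Then
\[
 \phi'(\vartheta)=\frac{1-w^2}{1-2w\cos\vartheta+w^2}.
\]
For $w\leq\frac13$ this is at most $2$, and its derivative with
respect to $\cos\vartheta$ is at least $w/2$. Let $D=n^{8/30}$. Call
$\vartheta$ \emph{exceptional} if $|c_l\phi'(\vartheta)-r|\leq D+1$
for some $l\leq K+1$ and some jump $r$ of $\Phi_l$.

Since $r\geq\varepsilon n$, such an inequality forces
$c_l\geq\varepsilon n/4$. It thus confines $\cos\vartheta$ to an
interval of length $O(D/(\varepsilon\sqrt n))$. There are $O(K^2)$
pairs $(l,r)$, and the preimage under the cosine of a set of measure
$L$ has measure $O(\sqrt L)$. So the indicator of the exceptional set
has norm
\begin{equation}\label{eq:exceptional}
 O\Bigl(\bigl(K^2D/(\varepsilon\sqrt n)\bigr)^{1/4}\Bigr)
 =O\bigl(n^{-1/30}\log^{1/2}n\bigr).
\end{equation}
The rest of the circle splits into $O(K^2)$ arcs, on each of which
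$\phi'$ is monotone.

\smallskip\noindent\emph{Step 3: one arc.}
Let $I$ be one of these arcs. No jump of $\Phi_l$ is at distance $D$
or less from the interval $c_l\phi'(I)$. So $\Phi_l$ takes a single
value $\lambda_l$ on the integers within $D$ of that interval. We have
$\lambda_{K+1}=0$, because $m$ is a jump of $\Phi_{K+1}$. If an
integer $r$ is at distance $L>D$ from the interval, then the $r$th
Fourier coefficient of $\mathbf 1_I\beta^{c_l}$ is
\[
 \frac1{2\pi}\int_Ie^{\ii(c_l\phi(\vartheta)-r\vartheta)}\dd\vartheta=O(1/L),
\]
by the first derivative test. Parseval's identity gives
$\|(\Phi_l-\lambda_l)(\mathbf 1_I\beta^{c_l})\|=O(D^{-1/2})$.

Now apply the factors of $\mathsf T$ to $\mathbf 1_I$ in turn. They
are contractions, so by induction the result after $\Phi_l$ is within
$O(lD^{-1/2})$ of $\lambda_1\cdots\lambda_l\mathbf 1_I\beta^{c_l}$.
Taking $l=K+1$ gives $\|\mathsf T\mathbf 1_I\|=O(KD^{-1/2})$. All the
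arcs together contribute $O(K^3D^{-1/2})=O(n^{-1/30}\log^3n)$ to
$\|\mathsf T1\|$. The exceptional set contributes at
most~\eqref{eq:exceptional}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:anonymous}]
The discrete Fourier coefficients of an interval in $\Z/(n^3+1)\Z$ are
$O(1/(1+|k|))$ at frequency $k$, for $|k|\leq(n^3+1)/2$. So $f$ is a
linear combination of functions $e^{\ii u\tau}$ whose coefficients
have total absolute value $O(\log n)$. By Lemma~\ref{lem:resample},
$|\mathsf Rf(t,\cdot)|\leq\rho$ for all $t$, with
$\rho=O(n^{-1/30}\log^4n)$. The function
\[
 \sum_{i=1}^n\int_0^{\theta_i}
 \bigl(f(t,\cdot)-\mathsf Rf(t,\cdot)\bigr)(\theta_{-i})\dd t
\]
is therefore within $\rho s\leq\rho S$ of $U$. Each term of the $i$th
integrand omits some agent $j\ne i$, and integration over $t$
preserves this. So the function is an admissible sum
$\sum_jh(\theta_{-j})$, with one symmetric $h$ for all agents.
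Lemma~\ref{lem:repair}, with a rational $\delta$ between
$4\varepsilon$ and $5\varepsilon$ and a rational $\rho$, gives an
anonymous mechanism with the stated loss.

For the running time, the integrands are constant in $t$ between
consecutive levels $y_l/n^2$. For each $i$, $j$ and level, the sum of
the terms of~\eqref{eq:resample} assigned to $j$ is computed by
dynamic programming over the reports in increasing order. The state
consists of the number of copies taken, the number of reports omitted,
and the contribution to $\tau$ of the levels already passed. There are
$O(n^5)$ states, and all weights are rationals with polynomially many
bits.
\end{proof}

\section{Discussion}\label{sec:discussion}

\begin{remark}[What is given up]
Neither of our mechanisms is a VCG redistribution mechanism, so we do
not improve the rate of~\cite{guo2026} within that class. The
objective is the same, however, and our bounds include the cost of
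wrong decisions. The mechanism $M_n$ builds every project that is
worth its cost. It builds an unprofitable one only if the value falls
short of the cost by $O(\log^2n)$ individual cost shares.
\end{remark}

\begin{remark}[Where the logarithms come from]
The bands have relative width $\gamma=\Theta((\log^2n)/n)$, because a
column needs $\Theta(\log n)$ agents and the bands must cover
$\Theta(\log n)$ octaves. Lemma~\ref{lem:weight} adds one logarithm
for the height of a column and two for harmonic sums. We have not
optimised the exponent $5$, or the exponent $1/30$ in
Theorem~\ref{thm:anonymous}.
\end{remark}

\begin{remark}[Constants]
The value $\eta=10^{-14}$ makes the constant in
Theorem~\ref{thm:main} enormous. That theorem identifies a rate, and
neither it nor Theorem~\ref{thm:anonymous} improves on known
mechanisms at realistic population sizes.
\end{remark}

\section{Conclusion}\label{sec:conclusion}

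Strategy-proofness and the absence of subsidies cost a fraction
$n^{-1+o(1)}$ of the first-best welfare in the public project problem,
whether or not the mechanism may randomise. Requiring an efficient
decision at every profile makes the cost larger by at least a factor
$n^{1/2-o(1)}$.

Two questions remain. The first is whether a deterministic mechanism
can have loss $O(1/n)$, or whether some logarithmic factor is a real
price of determinism. The second is the optimal exponent for anonymous
deterministic mechanisms, which our results place between $1/30$ and
$1$. Among VCG redistribution mechanisms anonymity is free, since
payments can be averaged over permutations of the agents. That
argument does not extend to our setting, because an average of
deterministic decision rules is in general a lottery.

\paragraph{Disclosure of AI assistance.}
This paper was produced by an AI system. The proofs use no numerical
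search and have not been refereed or machine-checked.

\end{document}
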